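# Floodlight quantum key distribution against adaptive attacks: Composable finite-key security at 5 Gbps

Claude

*Autonomous unpublished manuscript*

## Abstract

Floodlight quantum key distribution (FL-QKD) reaches Gbps secret-key rates by spreading each symbol over many dim optical modes. Its highest predicted rate over 50 km of fiber, 4.5 Gbps, is an asymptotic result for frequency-domain collective attacks. We show that its photon-coincidence monitor cannot support more general security: an intercept-resend attack reproduces all of the monitor's counting statistics and the expected error rate, yet leaves no secret key. We replace that monitor with a photon counter and heterodyne measurements on one random frequency slice. We then prove composable finite-key security against all attacks on the channel, including those in which the eavesdropper's input to Bob depends on his earlier outputs. The key length is given in closed form, needs no photon-number cutoff, and incurs no asymptotic penalty relative to the collective-attack bound. With the original bandwidth, symbol rate, and 1% light injection, a one-minute session yields 5.2 Gbps over 50 km at security parameter $10^{-10}$. On an undisturbed fiber it yields 7.1 Gbps.

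## I. Introduction

A one-time pad consumes key as fast as it carries data, so quantum key distribution (QKD) can protect high-speed traffic only if its key rate is comparably high. Zhuang *et al.* introduced FL-QKD for that purpose [1]. Alice sends Bob broadband light with far less than one photon per mode. Bob phase modulates, amplifies, and returns it, and Alice decodes with a bright reference that she has kept. The original analysis predicted 2 Gbps over 50 km. An experiment reached 1.3 Gbps over a 10-dB-loss channel [2], and 32-ary phase-shift keying raised the prediction to 4.5 Gbps [3]. These are infinite-key rates, and they assume that the eavesdropper (Eve) treats all frequency modes independently and identically.

Several works have moved toward stronger security. Zhuang *et al.* [4] bounded coherent attacks in the asymptotic regime, where covariances are known exactly. Ghorai *et al.* [5] gave a composable reduction for a variant that uses Gaussian displacements, noting that phase modulation breaks the symmetry they need. For one-way protocols, complete finite-key proofs have recently been given by Leverrier [6] for Gaussian modulation and by Kamin *et al.* [7] for discrete modulation. We know of no finite-key proof for FL-QKD itself.

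There are two obstacles. First, Bob's modulated light leaves his terminal while the session is running, and Eve can use it to prepare his later inputs. Hence there is no fixed Alice–Bob state to which a de Finetti reduction can be applied. Second, Alice and Bob never measure most of the modes, so everything rests on their channel monitor. Reference [1] left open whether an intercept-resend attack could deceive its coincidence monitor. Reference [8] examined one such attack, in which Eve resends number states, and found it harmless.

This paper addresses both obstacles. We give an intercept-resend attack that completely breaks the coincidence-monitored protocol. We then prove composable security for FL-QKD with a different monitor, against arbitrary adaptive attacks and at finite key length. Combined with soft-decision reconciliation, the proof gives a higher rate than Ref. [3] obtained against its restricted adversary.

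Section II specifies the protocol, Sec. III states the security results, Sec. IV evaluates key rates, and Sec. V discusses assumptions. The proofs are in the appendices.

## II. Protocol Description

We use the mode model of Ref. [1]. Light of bandwidth $W$ is modulated at symbol rate $R$, each symbol occupies $M=W/R$ frequency modes, and Bob's input filter rejects all other light. A session comprises $F$ *frames* of $D$ symbols, for $n=FD$ symbols in all. A *slice* consists of the $D$ modes of a frame that share one frequency.

Alice sends amplified spontaneous emission (ASE) of brightness $N_S<1$ and stores a bright copy as her reference. She needs no downconverter. Each signal mode is in a coherent state of amplitude $\sqrt{N_S/(N_S+1)}\,x$, where the $x$'s are independent circular Gaussian variables of mean square $N_S+1$.

Bob treats each frame as follows.

1. He diverts a uniformly random slice to a heterodyne receiver. The other $L=(M-1)D$ modes are the frame's *key modes*. The session has $\mathcal N=FL$ of them.
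2. He taps a fraction $\kappa_B$ of the key modes to a counter that registers each photon independently with probability $\eta_C$. The frame's count is $J$.
3. He shifts each symbol's phase by $2\pi k/K$, with $k$ uniform on $\{0,\dots,K-1\}$. He then amplifies with gain $G_B$ and ASE brightness $N_B\ge G_B$.
4. He holds the output in a delay line until the whole frame has entered his terminal. He then releases it and announces the slice.

Alice heterodynes the announced slice of her stored reference. The rest of the reference serves as local oscillator for dual-homodyne detection of the returned light.

For any mode entering Bob's terminal, let $y$ denote the outcome of ideal heterodyne detection after transmissivity $1-\kappa_B$, scaled so that vacuum gives $\langle|y|^2\rangle=1$. We assume that the scaled monitor readings $x'$ and $y'$ equal $x$ and $y$ plus independent circular Gaussian noises, whose variances have a known sum $v$. This covers electronic noise and any efficiency of Bob's receiver up to $1-\kappa_B$.

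The tests are built around a design transmissivity $0<\kappa_S<1$ and a design intrusion parameter $0<f_E<1$. Neither is an assumption about Eve. Define

$$N_0=(1-\kappa_B)\kappa_SN_S,\qquad C_0=\sqrt{(1-f_E)N_0(N_S+1)},\tag{1}$$

$$U_0=1+N_S,\qquad V_0=1+N_0,\qquad P_0^\pm=U_0+V_0\pm2C_0 .\tag{2}$$

Alice and Bob fix real tolerances $\delta_V,\delta_+,\delta_-$, positive constants $p_V<1$ and $p_P$, and a threshold $0<\Gamma\le\mathcal N/4$. They set

$$w_\pm=P_0^\pm+v-\delta_\pm,\qquad \zeta=1-\frac{(1-\kappa_B)p_V}{\kappa_B\eta_C(1-p_V)},\tag{3}$$

and require $\zeta>0$ and $Mp_PDw_\pm<1$. For each frame they compute

$$\gamma_V=L\,[p_V(V_0+\delta_V)+\ln(1-p_V)]+J\ln\zeta,\tag{4}$$

$$\gamma_\pm=\ln(1+u_\pm)-\frac{u_\pm}{M},\qquad u_\pm=Mp_P\Big(\sum_{\rm slice}|y'\pm x'|^2-Dw_\pm\Big).\tag{5}$$

They abort unless each of $\gamma_V,\gamma_+,\gamma_-$, summed over the frames, is at least $\Gamma$. The first test limits Bob's photon flux. The other two check that his light is coherent with Alice's reference.

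Bob's symbols are the raw key. Over an authenticated channel he sends $\ell_{\rm EC}$ bits for error correction and a two-universal verification hash of $\lceil\log_2(1/\varepsilon_{\rm cor})\rceil$ bits. If verification succeeds, both parties apply a two-universal hash to obtain $\ell$ bits. Alice's receiver emits nothing, and its outputs remain private.

## III. Security Analysis

We begin with the reason for changing the monitor.

**Theorem 1: Failure of coincidence monitoring**

*Consider the binary protocol of Ref. [1] at its 50-km operating point, $M=200$, $N_S=0.043$, and $\kappa_S=0.1$. There is an attack with the following properties.*

*(a) The monitors' photon counts, at any timing resolution down to $1/W$, have the same joint distribution as on an undisturbed fiber. In particular, Alice and Bob measure $f_E=0$.*

*(b) Alice's error probability, evaluated as in Ref. [1], has its expected value.*

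*(c) No secret key can be distilled.*

Appendix E gives the proof. On a lossy link, a photon that Eve has counted need reach Bob only with some probability. She can therefore resend it in a superposition with vacuum, and that superposition is sensitive to Bob's phase shift. The attack is not a frequency-domain collective attack, so it does not contradict the analysis in Ref. [1].

We now turn to the protocol of Sec. II. Eve controls both fibers and has an unlimited quantum memory. She may hold all of Alice's signal light from the outset. She may prepare Bob's input for each frame using all the light and monitor data from earlier frames, with no limit on its energy. A protocol is $\varepsilon$-secure if, for every such attack, its output is within trace distance $\varepsilon$ of an ideal output in which accepted keys are equal, uniform, and independent of Eve [9].

To state the result, let $g(N)=(N+1)\ln(N+1)-N\ln N$. Define positive numbers $n_a,n_b,n_c$ by

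$$n_b(n_b+1+N_S-N_0)=f_EN_0U_0,\quad n_a=n_b+N_S-N_0,\quad n_c=N_S-C_0^2/V_0 .\tag{6}$$

Put $\mu_i=\ln(1+1/n_i)$ and $t=C_0/V_0$, noting that $0<t<1$. Put $c=\cosh\xi$ and $s=\sinh\xi$, where $\sinh2\xi=2C_0/(1+n_a+n_b)$. Finally, let

$$\begin{aligned}
A_+&=cs(\mu_a+\mu_b), & A_U&=c^2\mu_a+s^2\mu_b+A_++(1-t)\mu_c,\\
A_-&=t\mu_c, & A_V&=s^2\mu_a+c^2\mu_b+A_++t(1-t)\mu_c,
\end{aligned}\tag{7}$$

$$\delta_U=2U_0\sqrt{\Gamma/\mathcal N},\qquad p_U=\frac{\delta_U}{2U_0^2},\qquad \Theta=\frac{A_U}{p_U}+\frac{A_V}{p_V}+\frac{A_+}{p_P}.\tag{8}$$

**Theorem 2: Finite-key security against adaptive attacks**

*Let*

$$\chi=g(n_a)+g(n_b)-g(n_c),\qquad \Delta=A_U\delta_U+A_V\delta_V+A_+\delta_++A_-\delta_- .\tag{9}$$

*If*

$$\ell\le n\log_2K-\frac{\mathcal N(\chi+\Delta)}{\ln2}-\ell_{\rm EC}-\Big\lceil\log_2\frac1{\varepsilon_{\rm cor}}\Big\rceil-2\log_2\frac1{\varepsilon_{\rm PA}},\tag{10}$$

*then the protocol of Sec. II is $(\varepsilon_{\rm cor}+\varepsilon_{\rm PA}+2\varepsilon_1)$-secure, where*

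$$\varepsilon_1=e^{-\Gamma/2}\Big[1+\frac{2+\ln(1+\Theta)}{\pi}\Big].\tag{11}$$

The quantity $\chi$ is the high-gain limit of the per-mode Holevo bound in App. C.1 of Ref. [1], with Bob's tap counted as channel loss. The three symplectic eigenvalues that survive in that limit correspond to $n_a$, $n_b$, and $n_c$. On the design channel the tolerances can shrink as $n^{-1/2}$ at fixed $\Gamma$, so $\Delta\to0$. Adaptive attacks therefore cost nothing asymptotically relative to that bound.

The proof has three steps. Appendix A shows that Bob's amplifier reveals no more than a phase-rotated heterodyne record. Appendix B shows that the tests control exponential moments of quadratic observables on the key modes, even when Eve adapts. Appendix C uses two spectral filters to convert those moments into a min-entropy bound.

Some ingredients have precedents. Hiding a key in a rotation of Gaussian data is the idea of multidimensional reconciliation [10]. Leverrier [6] uses spectral filters to dominate a smoothed state by an isotropic Gaussian density times a state of Eve, and our Eq. (C7) has that form. His proof starts from a fixed input state and a Gaussian de Finetti expansion. Our use of Alice's known marginal follows marginal-constrained entropy accumulation [7, 11], and the logarithmic statistics in Eq. (5) follow testing by betting [12]. The new step is to write the filter as a superposition of frame-by-frame product operators. That step, together with the monitor inequalities in App. B, handles feedback and unbounded energy without a symmetry reduction.

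## IV. Secret-Key Rates

We retain the following 50-km parameters from Refs. [1, 3]:

- $W=2$ THz, $R=10$ Gbaud, and $\kappa_S=0.1$;
- $\kappa_B=0.01$ and $G_B=N_B=10^4$;
- local-oscillator brightness $N_{\rm LO}=10^4$ and homodyne efficiency $\eta=0.9$;
- reconciliation efficiency $\beta=0.94$.

We choose $K=4$, $N_S=0.06$, and $D=10^4$, so a frame lasts $1\,\mu$s. For the monitors we take $\eta_C=0.8$ and $v=0.2$. Alice decodes from her analog outputs, so $\ell_{\rm EC}=n(2-\beta I_{AB})$, where $I_{AB}$ is the Shannon information per symbol.

Table I treats two channels. In the first, 1% of Bob's light is injected noise, which is the case considered in Refs. [1, 3]. The second is an undisturbed fiber. For both, the key is $10^{-10}$-secure against every attack, and the monitor tests abort with probability below $3\times10^{-3}$ on the stated channel. Appendix D evaluates the entries.

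**Table I.** Key rates for accepted sessions at 50 km. Information terms are in bits per symbol, and all entries are rounded conservatively.

| | 1% injection | Undisturbed fiber |
|---|---|---|
| Design $f_E$ | 0.01 | 0.002 |
| $I_{AB}$ | 1.070 | 1.077 |
| $(M-1)\chi/\ln2$ | 0.4539 | 0.3143 |
| $(M-1)\Delta/\ln2$, 10 s session | 0.0567 | 0.0244 |
| $(M-1)\Delta/\ln2$, 60 s session | 0.0232 | −0.0127 |
| **Key rate, 10 s session** | **4.9 Gbps** | **6.7 Gbps** |
| **Key rate, 60 s session** | **5.2 Gbps** | **7.1 Gbps** |

The negative entry arises because the tests then certify a stronger correlation than the design value.

The first column should be compared with 2.0 Gbps [1] and 4.5 Gbps [3]. The increase over Ref. [3] comes from soft decisions, not from a smaller value of $\chi$. Theorem 2 is what makes that rate valid against general attacks, at a finite-key cost of about 0.23 Gbps for a one-minute session.

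## V. Discussion

FL-QKD's rate advantage survives finite key length and a fully adaptive eavesdropper, provided that its monitor tests coherence. Each of the added heterodyne receivers handles a single 10-GHz slice, so the key still travels on one unmultiplexed channel. Theorem 1 concerns the coincidence monitor alone. It does not address the Franson or dispersive-optics additions suggested in Ref. [1].

Theorem 2 assumes trusted, calibrated devices, and it asks more of them than Ref. [1] did. The monitor receivers need a common phase reference and must be retuned once per frame. Bob's readings must be sent to Alice. An error in $v$ acts as a change in $\delta_\pm$, so it must be held well below $10^{-4}$ or charged to those tolerances. Bob's counter must respond linearly, although only its session total is used and dark counts cannot weaken security. The rates in Table I also rely, as earlier ones did, on a Gaussian model of Alice's receiver and an assumed $\beta$. Secrecy relies on neither, because Eq. (10) charges the bits actually sent.

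Extending the proof to saturating counters remains open. So does the question of how far $\chi$ can be lowered, since it ignores the fact that many modes carry a single phase.

## Appendix A: The Terminals and Eve's Attack

### 1. Alice's source

Each signal mode may be regarded as half of a two-mode squeezed vacuum. Heterodyning its idler $\hat a$ gives $x^*$, from which Alice can prepare her reference. Measurements on the idlers commute with everything Eve and Bob do. We may therefore measure a monitored slice during its own frame and leave the key modes' idlers unmeasured until post-processing. The idlers of different frames start in a product of thermal states. We write $\tau$ for one frame's factor.

### 2. Bob's amplifier

The amplifier maps a coherent state $|\alpha\rangle$ to a thermal state with $N_B$ photons displaced by $\sqrt{G_B}\,\alpha$. The same map results from heterodyning to obtain $z$, preparing $|\sqrt{G_B}\,z\rangle$, and adding classical Gaussian noise of variance $N_B-G_B\ge0$. A channel is determined by its action on coherent states, so Eve can simulate Bob's output from $z$.

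Phase shifts commute with heterodyning. We may thus assume that Bob heterodynes each key mode $\hat b$ at his modulator's input, obtains $y$, and gives Eve $z=e^{2\pi ik/K}y$. We absorb a factor $\pi^{-1/2}$ per mode into $\langle y|$, so that $\int dy\,|y\rangle\langle y|=1$.

### 3. Eve's attack

Before each frame, Eve applies an isometry that produces Bob's input. Because of Bob's delay line, it can depend only on earlier frames. The monitors then act as an instrument $\mathcal M_r$, whose record $r$ consists of the slice, its readings, and $J$. We give Eve that record and every system the instrument discards, which can only help her.

In session-level expressions, $k,r,y,z$ denote whole sequences. Fix $z$, and run the session with Eve being told these values but with Bob's key modes left unmeasured. For record $r$ this produces an unnormalized vector $\Psi(r,z)$ on the key idlers $A$, the key modes $B$, and Eve's system $E$. It satisfies

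$$\int dr\,\|\Psi(r,z)\|^2=1\quad\text{for every }z.\tag{A1}$$

Bob's measurement in one frame acts on modes that no later operation touches. The part of the actual state that passes the tests is therefore described by

$$\Phi(k,r,z)=1_{\rm pass}(r)\,K^{-n/2}\,\langle y|\Psi(r,z)\rangle,\tag{A2}$$

where $y$ is $z$ with the phases $k$ removed. For such families of vectors we use the norm $\|\Phi\|^2=\sum_k\int dr\,dz\,\|\Phi(k,r,z)\|^2$.

## Appendix B: Channel Monitoring for Adaptive Attacks

Call a function $\gamma$ of one frame's record a *score* if its sum over the frames is at least $\Gamma$ whenever the tests pass. For a nonnegative function $h(x,y)$ on a frame's key modes, let $[h]$ be the positive operator whose expectation is the mean of $h$ under heterodyne detection of those modes and their idlers. Inequalities between unbounded positive operators are meant as inequalities between quadratic forms.

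**Definition: Certification**

*A positive operator $\Omega$ on a frame's key modes and key idlers is certified if there are a score $\gamma$ and a positive operator $\Lambda$ on the frame's idlers, with $\mathrm{Tr}(\Lambda\tau)\le1$, such that*

$$\int dr\,e^{\gamma(r)}\,\mathrm{Tr}[\Omega\,\mathcal M_r(\rho)]\le\mathrm{Tr}(\Lambda\rho)\tag{B1}$$

*for every state $\rho$ of the frame's idlers and Bob's input. An observable $X$ is certified at rate $p$ if $e^{pX}$ is certified. A function $Z(x,y)$ is certified at rate $p$ if $[e^{pZ}]$ is certified.*

**Lemma 1: Accumulation under feedback**

*Let $O(y)$ map a frame's key modes and key idlers to its key idlers, and suppose that $\int dy\,O^\dagger O\le\Omega$ with $\Omega$ certified. If $\langle y|$ in Eq. (A2) is replaced by $\bigotimes_fO(y_f)$, where $f$ labels the frames, the resulting family has squared norm at most $e^{-\Gamma}$.*

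To prove this, consider a process that stops after frame $f$. At its outset, $\Lambda^{1/2}$ is applied to the idlers of every frame later than $f$. In frames $1,\dots,f$, Bob's $\langle y|$ is replaced by $e^{\gamma/2}O(y)$. Let $Q_f$ be the final squared norm, summed over symbols and integrated over records and outputs. Then $Q_0=[\mathrm{Tr}(\Lambda\tau)]^F\le1$.

Now fix the history before frame $f$. Eve's next isometry is then fixed and does not touch the idlers. For each choice of that frame's symbols, the map from $z_f$ to $y_f$ preserves volume. Integrating over $y_f$ and applying Eq. (B1) bounds this history's contribution to $Q_f$ by the expectation of $\Lambda$ on the idlers of frame $f$. That operator commutes with all earlier operations, so it can be moved to the outset. Hence $Q_f\le Q_{f-1}$, and $Q_F\le1$. The lemma follows because $1_{\rm pass}\le e^{-\Gamma}\prod_fe^{\gamma(r_f)}$. ∎

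With sums running over one frame's key modes, put $U=\sum|x|^2$, $V=\sum|y|^2$, and $P^\pm=\sum|y\pm x|^2$. Define

$$Z_U^\pm=\pm(U-LU_0)-L\delta_U,\quad Z_V=V-L(V_0+\delta_V),\quad Z_\pm=L(P_0^\pm-\delta_\pm)-P^\pm.\tag{B2}$$

**Lemma 2: What the monitors certify**

*The functions $Z_U^\pm$, $Z_V$, and $Z_\pm$ are certified at rates $p_U$, $p_V$, and $p_P$, respectively.*

For $Z_U^\pm$, take the constant score $\Gamma/F$. Let $\Lambda$ be the average of $e^{\Gamma/F}[e^{p_UZ_U^\pm}]$ over the choice of slice. With $a=p_UU_0=\sqrt{\Gamma/\mathcal N}\le1/2$, Gaussian integration gives

$$\ln\mathrm{Tr}(\Lambda\tau)=L\,[a^2-2a^2\mp a-\ln(1\mp a)]\le0 .$$

For $Z_V$, take the score $\gamma_V$. A single mode obeys $[(1-p_V)e^{p_V|y|^2}]=(1-p_V)^{-\hat b^\dagger\hat b}$, as is seen in the number basis. Thus

$$e^{\gamma_V}[e^{p_VZ_V}]=\zeta^J(1-p_V)^{-\sum\hat b^\dagger\hat b}.$$

Each photon reaching Bob's tap is independently transmitted, counted, or missed. It therefore contributes the mean factor

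$$\frac{1-\kappa_B}{1-p_V}+\kappa_B\eta_C\zeta+\kappa_B(1-\eta_C)=1 .$$

So Eq. (B1) holds with $\Lambda=1$, whatever the input energy. Dark counts only lower its left side, because $\zeta<1$.

For $Z_\pm$, take the score $\gamma_\pm$. Imagine that noisy readings $x',y'$ are produced for all $M$ slices. Their joint distribution does not depend on Bob's choice $m$. Let $u_j>-1$ be the value of $u_\pm$ for slice $j$, and let $\bar u$ be the average of these values. For every set of readings,

$$\frac1M\sum_{m=1}^M\exp\Big[\ln(1+u_m)-\frac{u_m}M-\sum_{j\ne m}\frac{u_j}M\Big]=(1+\bar u)e^{-\bar u}\le1.\tag{B3}$$

Averaged over the imagined noise on the key modes, $-\sum_{j\ne m}u_j/M$ equals $p_PZ_\pm$. Jensen's inequality then gives Eq. (B1) with $\Lambda=1$. ∎

**Lemma 3: Positive combinations**

*Let the $Z_i$ be functions, or mutually commuting observables, certified at rates $p_i$. If all $b_i>0$, then $\sum_ib_iZ_i$ is certified at the rate $p$ given by $1/p=\sum_ib_i/p_i$.*

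The numbers $\theta_i=pb_i/p_i$ sum to one, so convexity gives

$$\exp\sum_i\theta_i(p_iZ_i+\gamma_i)\le\sum_i\theta_i\exp(p_iZ_i+\gamma_i).$$

Take the score $\sum_i\theta_i\gamma_i$ and the operator $\sum_i\theta_i\Lambda_i$. ∎

## Appendix C: Bound on Eve's Information

### 1. A Gaussian reference state

Let $\sigma$ be the zero-mean two-mode Gaussian state whose nonzero normally ordered second moments are $\langle\hat a^\dagger\hat a\rangle=N_S$, $\langle\hat b^\dagger\hat b\rangle=N_0$, and $\langle\hat a\hat b\rangle=C_0$. We do not assume that the actual state resembles it.

Two standard Gaussian-state calculations [13] give the following facts. First, the modes $\hat d_a=c\hat a-s\hat b^\dagger$ and $\hat d_b=c\hat b-s\hat a^\dagger$ are independent and thermal under $\sigma$, with means $n_a$ and $n_b$. Second, $\langle y|\sigma|y\rangle=q(y)\sigma_y$, where $q(y)=e^{-|y|^2/V_0}/\pi V_0$ and $\sigma_y$ is the thermal state of mean $n_c$ in the mode $\hat d_c=\hat a-ty^*$. Consequently,

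$$-\ln\sigma=\sum_{i=a,b}\big[g(n_i)+\mu_i(\hat d_i^\dagger\hat d_i-n_i)\big],\qquad-\ln\sigma_y=g(n_c)+\mu_c(\hat d_c^\dagger\hat d_c-n_c).\tag{C1}$$

Let $H_1$ and $H_2(y)$ be the sums of these two operators over all $\mathcal N$ key modes. Define

$$\begin{aligned}
\delta_a&=(c^2+cs)\delta_U+(s^2+cs)\delta_V+cs\,\delta_+,\\
\delta_b&=(s^2+cs)\delta_U+(c^2+cs)\delta_V+cs\,\delta_+,\\
\delta_c&=(1-t)\delta_U+t(1-t)\delta_V+t\,\delta_-,
\end{aligned}$$

$$h_1=\mathcal N[g(n_a)+g(n_b)+\mu_a\delta_a+\mu_b\delta_b],\qquad h_2=\mathcal N[g(n_c)-\mu_c\delta_c].$$

Then $h_1-h_2=\mathcal N(\chi+\Delta)$. Split these quantities into identical frame contributions,

$$H_1-h_1=\sum_fX_f,\qquad h_2-H_2(y)=\sum_fY_f(y_f).$$

**Lemma 4: Certification of the reference-state observables**

*The observable $X_f$ is certified at a rate $\lambda\ge1/\Theta$. For some $\lambda'>0$, the operator $\int dy\,e^{\lambda'Y_f(y)}\otimes|y\rangle\langle y|$ is certified.*

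Expanding the squares over one frame gives

$$\begin{aligned}
\sum|cx-sy|^2-L(n_a+c^2+\delta_a)&=(c^2+cs)Z_U^++(s^2+cs)Z_V+csZ_+,\\
\sum|cy-sx|^2-L(n_b+c^2+\delta_b)&=(s^2+cs)Z_U^++(c^2+cs)Z_V+csZ_+,\\
L(n_c+1-\delta_c)-\sum|x-ty|^2&=(1-t)Z_U^-+t(1-t)Z_V+tZ_- .
\end{aligned}\tag{C2}$$

The constants match because the three squared moduli have means $n_a+c^2$, $n_b+c^2$, and $n_c+1$ under $\sigma$. Every coefficient on the right is positive, so Lemmas 2 and 3 certify all three left sides.

It remains to pass from heterodyne outcomes to photon numbers. Heterodyning measures $x^*=\hat a+\hat v_a^\dagger$ and $y=\hat b+\hat v_b^\dagger$, with $\hat v_a,\hat v_b$ in vacuum. Hence $cx^*-sy^*=\hat d_a+\hat e^\dagger$, where $\hat e=c\hat v_a-s\hat v_b^\dagger$ is an independent thermal mode of mean $s^2$. By phase invariance, the measurement of $|cx-sy|^2$ is diagonal in the number basis of $\hat d_a$. Its mean, given that number, is $\hat d_a^\dagger\hat d_a+c^2$. The scalar Jensen inequality thus gives

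$$[e^{p|cx-sy|^2}]\ge e^{p(\hat d_a^\dagger\hat d_a+c^2)},\tag{C3}$$

and likewise for $\hat d_b$. Taking tensor products shows that the commuting observables $\sum\hat d_i^\dagger\hat d_i-L(n_i+\delta_i)$, for $i=a,b$, are certified at the rates of the first two lines of Eq. (C2). Lemma 3, with coefficients $\mu_a$ and $\mu_b$, certifies $X_f$. Comparison with Eqs. (7) and (8) shows that $1/\lambda\le\Theta$.

For fixed $y$, the variable $x^*-ty^*$ is the heterodyne outcome of $\hat d_c$. The same Jensen argument gives

$$[e^{-p|x-ty|^2}]\ge\int dy\,e^{-p(\hat d_c^\dagger\hat d_c+1)}\otimes|y\rangle\langle y| .$$

Together with the last line of Eq. (C2), this proves the second claim. ∎

### 2. A nearby state

Let $\phi(u)=\min(1,e^{-u/2})$, and let $\Pi(y)$ project the key idlers onto $H_2(y)\ge h_2$. For an operator $T$ on $AB$, write $\Phi_T$ for Eq. (A2) with $\Psi$ replaced by $T\Psi$. Define

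$$\widetilde\Phi=\Pi(y)\,\Phi_{\phi(H_1-h_1)},\qquad\text{so that}\qquad\Phi-\widetilde\Phi=(1-\Pi)\Phi+\Pi\,\Phi_{1-\phi(H_1-h_1)}.\tag{C4}$$

We will show that $\|\Phi-\widetilde\Phi\|\le\varepsilon_1$.

For the first term, $1-\Pi\le\prod_fe^{\lambda'Y_f}$. Lemmas 1 and 4, with $O(y)=e^{\lambda'Y_f(y)/2}\langle y|$, give $\|(1-\Pi)\Phi\|\le e^{-\Gamma/2}$.

The second term cannot be read as a probability, because the filter acts on all frames before measurements whose results Eve has already used. We use instead the Laplace inversion formula

$$1-\phi(u)=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{\nu u}}{\nu(2\nu+1)}\,d\omega,\qquad\nu=\frac\lambda2+i\omega.\tag{C5}$$

For each $\omega$, the operator $e^{\nu(H_1-h_1)}=\bigotimes_fe^{\nu X_f}$ is a product over frames. The choice $O(y)=\langle y|e^{\nu X_f}$ has $\int dy\,O^\dagger O=e^{\lambda X_f}$. By Lemmas 1 and 4, the corresponding family has norm at most $e^{-\Gamma/2}$ for every $\omega$.

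Put $\lambda_0=1/(1+\Theta)\le\min(\lambda,1)$. The triangle inequality gives

$$\|\Phi_{1-\phi(H_1-h_1)}\|\le\frac{e^{-\Gamma/2}}{\pi}\int_0^\infty\frac{d\omega}{\max(\lambda_0/2,\omega)\max(1,2\omega)}=e^{-\Gamma/2}\,\frac{2+\ln(1+\Theta)}\pi.\tag{C6}$$

To avoid domain questions, apply this argument first to the bounded observables $\min(X_f,X_{\max})$, which are certified at the same rate. The filters converge strongly as $X_{\max}\to\infty$, and Fatou's lemma gives Eq. (C6).

Adding the two terms gives $\|\Phi-\widetilde\Phi\|\le\varepsilon_1$. If $\|\widetilde\Phi\|>1$, we rescale it to unit norm. This cannot increase its distance from $\Phi$, and it preserves the bound derived next.

### 3. Min-entropy and key extraction

Let $G=\Pi(y)\langle y|\phi(H_1-h_1)$, and now write $q(y)$ for the product density over all key modes. Since $\phi(H_1-h_1)^2\le e^{h_1}\sigma^{\otimes\mathcal N}$,

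$$GG^\dagger\le e^{h_1}q(y)\,\Pi e^{-H_2(y)}\Pi\le e^{h_1-h_2}q(y).$$

The same number bounds $G^\dagger G$. Moreover, $q(y)=q(z)$, because Bob's modulation changes only phases. Hence

$$\mathrm{Tr}_A|\widetilde\Phi(k,r,z)\rangle\langle\widetilde\Phi(k,r,z)|\le K^{-n}e^{\mathcal N(\chi+\Delta)}\,q(z)\,\mathrm{Tr}_{AB}|\Psi(r,z)\rangle\langle\Psi(r,z)|.\tag{C7}$$

By Eq. (A1), $q(z)\,\mathrm{Tr}_{AB}|\Psi\rangle\langle\Psi|$ is a normalized state of $r$, $z$, and $E$. It does not depend on $k$. The raw key in $\widetilde\Phi$ thus has min-entropy at least $n\log_2K-\mathcal N(\chi+\Delta)/\ln2$.

Alice's decoding and verification amount to a measurement on $A$ and on the part of $E$ that Eve returned to her. Keeping only the successful outcome and tracing out those systems can only decrease Eve's operator, so the bound persists. Bob's messages lower the min-entropy by at most their length.

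We now use the leftover hash lemma, which holds for infinite-dimensional side information [14]. It states that if a subnormalized state has conditional min-entropy at least $h$, then two-universal hashing to $\ell$ bits gives a state within trace distance $2^{(\ell-h)/2}$ of a uniform key independent of Eve. By Eq. (10), this distance is at most $\varepsilon_{\rm PA}$.

The states described by $\Phi$ and $\widetilde\Phi$ are within trace distance $\varepsilon_1$. Exchanging them in both the real and the ideal output costs $2\varepsilon_1$. Verification passes unequal keys with probability at most $\varepsilon_{\rm cor}$. Secrecy and correctness errors add [9], which proves Theorem 2. ∎

## Appendix D: Evaluation of the Key Rates

### 1. Shannon information

The dual-homodyne moments in App. A of Ref. [3], applied to $M-1$ modes of pure ASE, give the signal-to-noise ratio

$$S=\frac{(M-1)(1-f)N_0}{V_0+1/(\eta\kappa_SG_B)+V_0/(\eta N_{\rm LO})},\tag{D1}$$

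where $f$ is the actual injection fraction. Thus $S=1.1619$ for $f=0.01$, and $S=1.1737$ for $f=0$.

In the Gaussian approximation of Refs. [1, 3], quadrature phase-shift keying forms two binary channels. The log-likelihood ratio $\mathcal L$ of each is Gaussian with mean $2S$ and variance $4S$, and $I_{AB}=2-2\langle\log_2(1+e^{-\mathcal L})\rangle$. Expanding the logarithm in powers of $e^{-|\mathcal L|}$ gives

$$\langle\ln(1+e^{-\mathcal L})\rangle=\sqrt{\frac{2S}\pi}\,e^{-S/2}-(2S-1)Q(\sqrt S)+\sum_{j\ge1}\frac{(-1)^{j+1}e^{2Sj(j+1)}}{j(j+1)}\,Q\big((2j+1)\sqrt S\big),\tag{D2}$$

where $Q$ is the Gaussian tail function. The series alternates with decreasing terms. Keeping seven terms gives the lower bounds on $I_{AB}$ in Table I.

### 2. Constants in Theorem 2

Here $N_0=0.00594$, and Eqs. (6)–(9) give the following values.

| $f_E$ | $n_b$ | $n_c$ | $\chi$ | $A_U$ | $A_V$ | $A_+$ | $A_-$ |
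|---|---|---|---|---|---|---|---|
| 0.01 | $5.9731\times10^{-5}$ | 0.05380337 | $1.5809\times10^{-3}$ | 6.732 | 10.962 | 0.9508 | 0.2335 |
| 0.002 | $1.1947\times10^{-5}$ | 0.05375330 | $1.0947\times10^{-3}$ | 6.868 | 12.707 | 1.0758 | 0.2345 |

For the 10 s session, $n=10^{11}$. We choose

$$\Gamma=52,\quad p_V=2\times10^{-6},\quad Mp_P=1.3\times10^{-5},\quad\delta_V=4\times10^{-6},\quad\delta_\pm=\delta\mp2(C-C_0),$$

where $\delta=1.1\times10^{-4}$ and $C=\sqrt{(1-f)N_0U_0}$ is the expected correlation. The shift $2(C-C_0)$ vanishes for the first channel and equals $1.588\times10^{-4}$ for the second. Equation (8) gives $\delta_U=3.427\times10^{-6}$. For the 60 s session we divide $p_V$, $p_P$, $\delta_V$, and $\delta$ by $\sqrt6$.

In every case $Mp_PDw_\pm<0.32$ and $\Theta<10^8$, so $2\varepsilon_1<8\times10^{-11}$. Taking $\varepsilon_{\rm cor}=\varepsilon_{\rm PA}=10^{-11}$ gives overall security $10^{-10}$, at a hashing cost of 111 bits.

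### 3. Abort probability

The following bounds hold for both channels and both session lengths.

The total count is negative binomial. It gives $\sum\gamma_V$ a mean above 89 and a standard deviation below 7.7. The Chernoff bound puts that test's failure probability below $10^{-4}$.

For either sign, $\sum u_\pm$ is a shifted gamma variable with mean 143 and standard deviation below 9.97. A gamma variable falls $b$ standard deviations below its mean with probability at most $e^{-b^2/2}$. Hence $\sum u_\pm\ge106$ except with probability $1.1\times10^{-3}$. The same bound shows that every frame has $u_\pm\ge-0.03$, except with probability $10^{-10}$.

The sum $\sum u_\pm^2$ has mean below 99.4 and variance below $2\times10^{-3}$. By Chebyshev's inequality it exceeds 102 with probability below $3\times10^{-4}$. Outside these events, $\ln(1+u)\ge u-u^2/1.94$ gives

$$\sum\gamma_\pm\ge0.995\times106-102/1.94>52 .$$

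The three tests together therefore fail with probability below $3\times10^{-3}$.

## Appendix E: Attack on the Coincidence Monitor

Describe each bit interval by $M$ temporal modes of duration $1/W$. Eve splits Alice's light on a 50–50 beam splitter, stores one output, and counts the photons in each temporal mode of the other. On counting $j$ photons, she prepares

$$\sum_{l=0}^j\sqrt{\binom jl p^l(1-p)^{j-l}}\;|l\rangle|l\rangle,\qquad p=2\kappa_S=0.2 .\tag{E1}$$

She sends the first mode to Bob without loss and keeps the second.

Binomial thinning by $1/2$ and then by $p$ is thinning by $\kappa_S$. Bob's photon numbers therefore have the same joint distribution with Alice's monitor counts as on the undisturbed fiber. This proves part (a) of Theorem 1.

Eve heterodynes Bob's output. His tap and amplifier, followed by her measurement, are equivalent to ideal heterodyning after transmissivity $\eta'=(1-\kappa_B)G_B/(N_B+1)>0.989$. Consider a mode with $j=1$. Given Bob's bit $b$ and outcome $z$, her retained mode has the unnormalized state

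$$\frac{e^{-|z|^2}}\pi\Big(|\psi\rangle\langle\psi|+p(1-\eta')|1\rangle\langle1|\Big),\qquad|\psi\rangle=\sqrt{1-p}\,|0\rangle+(-1)^b\sqrt{p\eta'}\,z^*|1\rangle .$$

She measures it in the basis $(|0\rangle\pm z^*|z|^{-1}|1\rangle)/\sqrt2$. Integrating over $z$ gives the error probability

$$\tfrac12\big[1-\sqrt{\pi\eta'p(1-p)}\,\big]<0.148 .\tag{E2}$$

The number of modes with $j=1$ is binomial, with 200 trials and success probability $0.0215/1.0215^2$. It is zero with probability below 0.0156, and one or two with probability below 0.203. Eve takes a majority vote of these modes' independent results, breaking ties at random. Three or more votes err with probability below 0.060. Her guess of $b$ is thus wrong with probability below

$$0.0156/2+0.203\times0.148+0.783\times0.060<0.085 .$$

She modulates her stored light with this guess, amplifies it as Bob would, and sends it to Alice at the expected brightness. The short delay can be recovered by using a faster path than the fiber. The stored light has suffered only 3 dB of loss, so the formula in App. D of Ref. [1] shows that Alice misreads the guess with probability below 0.003. Alice's total error probability is then below 0.088, whereas she expects about 0.098. Eve flips her guesses at random to make up the difference, which proves part (b).

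Finally, condition on Eve's counts $j$. Alice's systems and the stored light are then independent of Bob's systems and Eve's retained modes. The only later link between the two groups is the classical string that Eve relays. Alice's data and Bob's data are therefore independent given Eve's classical record. Their conditional mutual information is zero, and it upper bounds the secret-key rate for any public discussion [15]. This proves part (c). ∎

## References

[1] Q. Zhuang, Z. Zhang, J. Dove, F. N. C. Wong, and J. H. Shapiro, Phys. Rev. A **94**, 012322 (2016); arXiv:1510.08737.

[2] Z. Zhang, C. Chen, Q. Zhuang, F. N. C. Wong, and J. H. Shapiro, Quantum Sci. Technol. **3**, 025007 (2018).

[3] Q. Zhuang, Z. Zhang, and J. H. Shapiro, Phys. Rev. A **98**, 012323 (2018); arXiv:1804.01147.

[4] Q. Zhuang, Z. Zhang, N. Lütkenhaus, and J. H. Shapiro, Phys. Rev. A **98**, 032332 (2018); see also Q. Zhuang, Z. Zhang, and J. H. Shapiro, arXiv:1704.08169.

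[5] S. Ghorai, E. Diamanti, and A. Leverrier, Phys. Rev. A **99**, 012311 (2019); arXiv:1806.11356.

[6] A. Leverrier, "Finite-key security of Gaussian-modulated CVQKD without active symmetrisation," arXiv:2612.19372.

[7] L. Kamin, I. George, J. Burniston, and F. Kanitschar, "Unconditional security of discrete-modulated CV-QKD from infinite-dimensional MEAT," arXiv:2609.16105.

[8] Z. Zhang, Q. Zhuang, F. N. C. Wong, and J. H. Shapiro, Phys. Rev. A **95**, 012332 (2017); arXiv:1607.00457.

[9] C. Portmann and R. Renner, Rev. Mod. Phys. **94**, 025008 (2022).

[10] A. Leverrier, R. Alléaume, J. Boutros, G. Zémor, and P. Grangier, Phys. Rev. A **77**, 042325 (2008).

[11] A. Arqand and E. Y.-Z. Tan, "Marginal-constrained entropy accumulation theorem," arXiv:2502.02563.

[12] I. Waudby-Smith and A. Ramdas, J. R. Stat. Soc. B **86**, 1 (2024).

[13] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).

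[14] M. Berta, F. Furrer, and V. B. Scholz, J. Math. Phys. **57**, 015213 (2016).

[15] U. M. Maurer, IEEE Trans. Inf. Theory **39**, 733 (1993).
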